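\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\init}[1]{\lVert #1\rVert_{\mathrm{init}}}
\newcommand{\sol}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1
  \rvert\kern-0.25ex\rvert\kern-0.25ex\rvert_{\mathrm{Sol}}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\begin{document}

\title[A short proof for the Navier-slip thin-film equation]
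{The Navier-slip thin-film equation on a planar substrate:
a short proof of well-posedness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free boundary, moving contact line, thin-film equation,
maximal regularity, Banach algebra}
\subjclass[2020]{35R35, 35K65, 35K25, 35B35, 76A20}

\begin{abstract}
The equation $\partial_t h+\nabla\cdot(h^2\nabla\Delta h)=0$ in two lateral
dimensions describes a thin viscous film with Navier slip. Gnann and Petrache
proved that, for zero contact angle, small perturbations of its traveling wave
give rise to unique global solutions which converge to the wave. We give a short
proof of their theorem, in the same norms and under weaker conditions on the
parameters. Scaling reduces the linear problem to a single tangential frequency,
where Lions' theorem provides the solution and one computation estimates all
parts of the norm. The nonlinearity is a power series in a Banach algebra, whose
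product estimate follows from two one-dimensional inequalities. The proof needs
no resolvent analysis, no time discretization, and no term-by-term treatment of
the nonlinearity.
\end{abstract}
\maketitle
\tableofcontents

\section{The setting}

\subsection{The free-boundary problem}
Let $h=h(t,y,z)$ be the height of a viscous film that spreads on a plane with
Navier slip. In the lubrication approximation and the complete-wetting regime,
\begin{subequations}\label{tfe}
\begin{align}
\partial_t h+\nabla\cdot(h^2\nabla\Delta h)&=0 &&\text{in }\{h>0\},\label{tfe1}\\
\nabla h=0,\qquad h\nabla\Delta h&=V_0 &&\text{on }\partial\{h>0\},
\end{align}
\end{subequations}
where $\nabla=(\partial_y,\partial_z)$ and $V_0$ is the velocity of the contact
line $\partial\{h>0\}$.

\subsection{Weak and classical solutions}
Weak solutions of thin-film equations were constructed by Bernis and Friedman
\cite{BF}, Beretta, Bertsch, and Dal Passo \cite{BBD}, Bertozzi and Pugh
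\cite{BP}, and, in higher dimensions, Gr\"un \cite{Gr}. These constructions do
not give uniqueness. For the mobility $h$ in place of $h^2$, well-posedness near
special solutions is due to Giacomelli, Kn\"upfer, and Otto \cite{GKO} in one
dimension and to John \cite{J} and Seis \cite{S} in any dimension. Navier slip
with a nonzero contact angle was treated by Kn\"upfer \cite{K} and Degtyarev
\cite{D}.

Solutions of \eqref{tfe} contain irrational powers of the distance to the
contact line, as Giacomelli, Gnann, and Otto \cite{GGO} showed for self-similar
solutions. Giacomelli, Gnann, Kn\"upfer, and Otto \cite{GGKO} proved
well-posedness near the traveling wave in one lateral dimension. Gnann and
Petrache \cite{GP} did so in two, and their theorem is our subject. Gnann and
Wisse \cite{GW} have since shortened and extended the one-dimensional theory by
semigroup methods. We know of no proof other than \cite{GP} in two dimensions.

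\subsection{Perturbations of the traveling wave}
Problem \eqref{tfe} has the solution $h=(z+\frac38t)_+^{3/2}$. As in \cite{GP},
nearby solutions are described by the von Mises transform
\begin{equation}\label{mises}
h\big(t,y,\,x-\tfrac38t+v(t,x,y)\big)=x^{3/2},\qquad t,x>0,\quad y\in\R .
\end{equation}
Put $D_x:=x\partial_x$, $D_y:=x\partial_y$, $F:=(1+v_x)^{-1}$, and $G:=Fv_y$.
Derivatives act on everything to their right. Then \eqref{tfe1} becomes
$\partial_tv-\frac38+F^{-1}\mathcal P\mathcal Q=0$, where
\begin{equation}\label{PQ}
\begin{aligned}
\mathcal P&:=\big(D_y-G(D_x+\tfrac32)\big)\big(D_y-G(D_x-\tfrac12)\big)
 +F(D_x+\tfrac32)F(D_x-\tfrac12)+\mu\,GD_y,\\
\mathcal Q&:=D_yG-G(D_x+\tfrac12)G-F(D_x+\tfrac12)F,
\end{aligned}
\end{equation}
and $\mu=0$ (cf.\ Appendix~\ref{app:A}). Equation (1.11) of \cite{GP} has
$GD_y(D_x+\frac32)$ in place of $G(D_x+\frac32)D_y$, which amounts to $\mu=1$.
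The difference plays no role below, and we allow both values.

\subsection{The nonlinear Cauchy problem}
Separating the linear part, we arrive at
\begin{equation}\label{cauchy}
\partial_tv+Av=N(v)\quad\text{in }(0,\infty)^2\times\R,\qquad v_{|t=0}=v^{(0)},
\end{equation}
where
\begin{equation}\label{AN}
A:=x^{-1}\big(q(D_x)+D_y^2r(D_x)+D_y^4\big),\qquad
N(v):=\tfrac38+Av-F^{-1}\mathcal P\mathcal Q,
\end{equation}
and
\[
q(\zeta):=\zeta q_0(\zeta),\qquad
q_0(\zeta):=\zeta^3-\zeta^2-\zeta-\tfrac18,\qquad
r(\zeta):=(\zeta+1)(2\zeta+1).
\]
The roots of $q_0$ are $-\frac12$, $\frac12-\beta$, and $1+\beta$, where
\begin{equation}\label{beta}
\beta:=\tfrac{\sqrt{13}-1}{4}=0.651\ldots,\qquad (\beta+1)(\beta-\tfrac12)=\tfrac14 .
\end{equation}
For $\mu=1$, problem \eqref{cauchy} multiplied by $x$ is \cite[(1.16)]{GP}.

\section{Main result and outline}

\subsection{Norms}
For functions $u=u(x)$ and $v=v(x,y)$ let
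\[
|u|_a^2:=\int_0^\infty x^{-2a}|u|^2\,\frac{\mathrm dx}{x},\qquad
\|v\|_{n,a}^2:=\sum_{i+j\le n}\int_\R|D_y^jD_x^iv|_a^2\dd y .
\]
Our $\|\cdot\|_{n,a}$ is called $\|\cdot\|_{n,a-1/2}$ in \cite{GP}. The norms
of the theorem consist of six parts, one for each \emph{row} $(P,\kappa,a,\nu)$
of the following table.
\[
\begin{array}{c|l|c|c|c}
\text{row}&P(\zeta)&\kappa&a&\nu\\\hline
1&1&k&-\delta&0\\
2&\zeta&\tilde k&1-\delta&0\\
3&(\zeta-1)q(\zeta)&\tilde k&1+\delta&0\\
4&(\zeta-1)q(\zeta)&\check k&2-\delta&0\\
5&(\zeta-3)(\zeta-2)(\zeta-1)q(\zeta)&\check k&2+\delta&0\\
6&(\zeta-1)q(\zeta)&\breve k&2-\delta&1
\end{array}
\]
For $\theta\in\{0,\frac12,1\}$, let $X_\theta$ be the Hilbert space of locally
integrable functions on $(0,\infty)\times\R$ with
\[
\|v\|_{X_\theta}^2:=\sum_{\text{rows}}
\|\partial_y^\nu P(D_x)v\|_{\kappa-2+4\theta,\;a-1+\theta}^2<\infty ,
\]
and set
\[
\init{v}:=\|v\|_{X_{1/2}},\qquad
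\sol{v}^2:=\int_0^\infty\big(\|\partial_tv\|_{X_0}^2+\|v\|_{X_1}^2\big)\dd t .
\]
These are the norms \cite[(2.1), (2.3)]{GP}. There, $(\zeta-1)q(\zeta)$ is
written as $\tilde q(\zeta)\zeta$, and row 6 is written with
$\|D_y\,\cdot\,\|_{n,b+1}$ in place of the equivalent
$\|\partial_y\,\cdot\,\|_{n,b}$.

\subsection{Main result}

\begin{assumptions}\label{ass}
We have $0<\delta<\frac1{10}$, and the integers $k,\tilde k,\check k,\breve k$
satisfy $k,\tilde k,\breve k\ge4$ and $\check k\ge\max\{8,\breve k\}$.
\end{assumptions}

\begin{theorem}[Well-posedness and stability]\label{main}
Under Assumptions~\ref{ass} there are $\varepsilon>0$ and $C<\infty$, depending
only on $k,\tilde k,\check k,\breve k,\delta$, with the following property. For
every locally integrable $v^{(0)}\colon(0,\infty)\times\R\to\R$ with
$\init{v^{(0)}}\le\varepsilon$, problem \eqref{cauchy} has exactly one locally
integrable solution with $\sol v<\infty$. Moreover,
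\[
\sol v\le C\init{v^{(0)}}\qquad\text{and}\qquad\lim_{t\to\infty}\init{v(t)}=0 .
\]
\end{theorem}

The equation is understood almost everywhere, and the initial value in the sense
of Lemma~\ref{trace}. Theorem~\ref{main} contains \cite[Theorem~2.2]{GP}, which
has the same conclusion under the stronger hypotheses
$0<\delta\le\frac12(\beta-\frac12)$ and
\[
\max\big\{13,\lfloor\tfrac{k+1}2\rfloor+3,\breve k+8\big\}\le\min\{\tilde k,\check k\},
\qquad\max\{\tilde k,\check k+2\}+4\le k,\qquad\breve k\ge4 .
\]

\subsection{Outline}
As in \cite{GGKO,GP}, we combine maximal regularity for $\partial_t+A$ with a
quadratic estimate for $N$. We also take from these works the coercivity
computation and the commutation identities of \S\ref{sec:coer}, which we
reprove. The rest of the argument differs in three respects.

First, \cite{GP} constructs linear solutions by solving the resolvent equation
near $x=0$ and $x=\infty$, matching the two families, and discretizing time. We
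scale the tangential frequency to $1$ and apply Lions' theorem. The resulting
operator preserves $\Cc([0,\infty))$, so for such data the equation can be
differentiated in time arbitrarily often. This yields all the regularity needed
for energy estimates (\S\ref{sec:lin}).

Second, each of the six rows is estimated on its own, by the same computation.
The hierarchy of estimates and the auxiliary norms of \cite{GP} are not needed.

Third, we do not decompose $N(v)$. It is a rational function of the quantities
$x^{-1}D_y^jD_x^iv$, which lie in a Banach algebra $\B$ (\S\ref{sec:non}). An
element of $\B$ belongs to $L^2(X_0)$ as soon as its expansion at $x=0$ has no
term $x^\beta$. For $N(v)$ this is checked on one explicit family of functions
(\S\ref{sec:struct}).

Several devices are borrowed from other areas. Rescaling by the tangential
frequency and splitting off finitely many powers of $x$ are standard in analysis
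on cones and edges; see Kondrat'ev \cite{Ko} and Schulze and Volpato \cite{SV}.
Banach algebras of weighted functions are used in that setting by Roidos and
Schrohe \cite{RS}, and submultiplicative norms appear for thin films in
\cite{GGO}. Conjugation with a slowly varying weight follows Agmon \cite{A}.
Upgrading an inequality by dilation, as in Lemma~\ref{tame}, is a well-known
trick; see Tao \cite{T}.

\subsection{Notation and standard tools}\label{sec:not}
Constants in $\lesssim$ and $\sim$ depend only on the parameters and indices
involved. We write $L^2(Y)$ for $L^2((0,\infty);Y)$, with time as the variable.
Once a row is fixed, $m:=\deg P\le7$. We fix $\chi\in\Cc([0,2))$ with $\chi=1$
on $[0,1]$.

On the half-line, $D:=x\frac{\mathrm d}{\mathrm dx}$ and $Pu:=P(D)u$. The space
$L^2_a$ has norm $|\cdot|_a$ and inner product $(\cdot,\cdot)_a$. The spaces
$H^n_a$ and $K^n_a$ have the norms
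\[
|u|_{n,a}^2:=\sum_{i\le n}|D^iu|_a^2,\qquad
[u]_{n,a}^2:=\sum_{i+j\le n}|x^jD^iu|_a^2 .
\]
Truncation and mollification in $\ln x$ show that $\Cc((0,\infty))$ is dense in
both. We often use that $|xu|_a=|u|_{a-1}$, that $|u|_a\le|u|_b+|u|_c$ for
$b\le a\le c$, and that $|u(x)|\lesssim x^a|u|_{1,a}$. The Mellin transform,
that is, the Fourier transform of $x^{-a}u$ in $\ln x$, is an isometry from
$L^2_a$ onto $L^2(\R_\xi)$ that turns $D$ into $a+\mathrm i\xi$.

An \emph{operator of order $n$} is a linear combination of the $x^jD^i$ with
$i+j\le n$. Since $Dx=x(D+1)$ and $D^*=2a-D$ in $L^2_a$, orders add under
composition, adjoints have the same order, and a commutator has order one less
than the product.

For $v=v(x,y)$ let $\hat v$ be the unitary Fourier transform in $y$, and put
$v_\eta(x):=\hat v(x/|\eta|,\eta)$ for $\eta\ne0$. By Plancherel's theorem,
\begin{equation}\label{planch}
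\|v\|_{n,a}^2=\int_\R|\eta|^{2a}[v_\eta]_{n,a}^2\dd\eta,\qquad
\int_\R|v|_{n,a}^2\dd y=\int_\R|\eta|^{2a}|v_\eta|_{n,a}^2\dd\eta .
\end{equation}

We use two further classical results.

\step{Lions' theorem \cite[Chapter~3]{LM}}
Let $V\subset H\subset V'$ be separable Hilbert spaces with dense continuous
embeddings, and let $\mathfrak a$ be a bounded bilinear form on $V$ with
$\mathfrak a(u,u)\gtrsim\|u\|_V^2$. For $u^{(0)}\in H$ and $f\in L^2(V')$ there
is $u\in L^2(V)\cap C([0,\infty);H)$ with $u'+\mathfrak a(u,\cdot)=f$,
$u(0)=u^{(0)}$, and $\|u\|_{L^2(V)}\lesssim\|u^{(0)}\|_H+\|f\|_{L^2(V')}$.
Solutions in this class are unique on every interval $(0,\tau)$.

\step{The Gagliardo--Nirenberg--Moser inequalities in one variable \cite{Ni,M}}
For bounded $f$ and $g$,
\begin{equation}\label{moser}
\|fg\|\lesssim\|f\|_{L^\infty}\|g\|+\|f\|\,\|g\|_{L^\infty},
\end{equation}
where $\|f\|$ is either $\|f^{(n)}\|_{L^2(\R)}$ or $\|f\|_{H^n(J)}$ for a bounded
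interval $J$. Also,
$\|f\|_{H^j(J)}\lesssim\|f\|_{H^n(J)}^{j/n}\|f\|_{L^2(J)}^{1-j/n}$ for
$0\le j\le n$.

\section{Linear theory}

At the frequencies $\eta=\pm1$, the operator $xA$ becomes
\[
L:=q(D)-x^2r(D)+x^4 .
\]
Its coefficients are real, so we may take functions real-valued in energy
estimates.

\subsection{Coercivity}\label{sec:coerc}
An operator $\Lambda$ of order $4$ defines a bounded bilinear form
$(\Lambda u,w)_a$ on $K^2_a$. We call $\Lambda$ \emph{coercive at $a$} if
$(\Lambda u,u)_a\gtrsim[u]_{2,a}^2$.

\begin{lemma}\label{coer}
The operator $L$ is coercive at $-\delta$. For each row there is a monic quartic
polynomial $Q$ with
\begin{equation}\label{intertwine}
P(\zeta-1)q(\zeta)=Q(\zeta)P(\zeta),
\end{equation}
and $L_P:=Q(D)-2x^2(D-a+1)^2+x^4$ is coercive at $a$.
\end{lemma}

\begin{proof}
Let $\Lambda=Q(D)-x^2\rho(D)+x^4$ with real polynomials $Q=\zeta^4+\ldots$ and
$\rho=2\zeta^2+\ldots$\,. For $u\in\Cc((0,\infty))$, the Mellin transform at the
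weights $a$ and $a-1$ gives
\begin{align*}
(\Lambda u,u)_a={}&|(D-a)^2u|_a^2-\tfrac12Q''(a)|(D-a)u|_a^2+2|x(D-a+1)u|_a^2\\
&+Q(a)|u|_a^2-\rho(a-1)|xu|_a^2+|x^2u|_a^2 .
\end{align*}
We have $|xu|_a^2\le|u|_a|x^2u|_a$ and $|(D-a)u|_a^2\le|u|_a|(D-a)^2u|_a$. Hence
$\Lambda$ is coercive at $a$ if
\[
Q''(a)\le0\qquad\text{and}\qquad\rho(a-1)^2<4Q(a).
\]
For $L$ we find $q''(-\delta)=12\delta^2+6\delta-2<0$ and
$4q(-\delta)-r(-1-\delta)^2=\frac\delta2(1-10\delta)>0$.

For $L_P$ we need $Q''(a)\le0<Q(a)$. In row 1, $Q=q$. For the other rows, note
that $q_0<0$ on $[0,1+\beta)$. The polynomial
$\tilde q(\zeta):=(\zeta-1)q_0(\zeta)$ is therefore positive on $(0,1)$, where
also $\tilde q''=12\zeta(\zeta-1)<0$. This settles row 2, where $Q=\tilde q$,
and rows 3, 4, 6, where $Q(\zeta)=\tilde q(\zeta-1)$. In row 5,
$Q(\zeta)=(\zeta-4)q_0(\zeta-1)$ is positive at $2+\delta$, and
$Q''(2+\delta)=12\delta^2-8<0$.
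\end{proof}

Let $\Sc_b$ be the set of functions $u=u(t,x)$ with
$x^jD^i\partial_t^lu\in L^2(L^2_b)$ for all $i,j,l\in\N_0$. It is invariant under
$D$ and $\partial_t$. Moreover, $x\Sc_b\subset\Sc_{b+1}$, and
$\Sc_b\subset\Sc_c$ for $c\le b$.

\begin{lemma}\label{energy}
Let $\Lambda$ be coercive at $a$, $\kappa\ge2$, $w\in\Sc_a$, and
$f:=x\partial_tw+\Lambda w$. Then
\[
\int_0^\infty\big([w]_{\kappa+2,a}^2+[\partial_tw]_{\kappa-2,a-1}^2\big)\dd t
\lesssim[w(0)]_{\kappa,a-\frac12}^2+\int_0^\infty[f]_{\kappa-2,a}^2\dd t .
\]
\end{lemma}

\begin{proof}
Let $T=x^jD^i$ with $n:=i+j\le\kappa$, and let $T':=xTx^{-1}=x^j(D-1)^i$. Then
\[
x\partial_tTw+\Lambda Tw=T'f+(\Lambda T-T'\Lambda)w .
\]
The operator $\Lambda T-T'\Lambda$ has order $n+3$ and vanishes if $n=0$. Test
with $Tw$ in $L^2_a$. On the right, move up to two factors $x$ or $D$ onto $Tw$.
Coercivity and Young's inequality give
\[
\int_0^\infty[Tw]_{2,a}^2\dd t\lesssim|Tw(0)|_{a-\frac12}^2
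+\int_0^\infty\big([f]_{\kappa-2,a}^2+n[w]_{n+1,a}^2\big)\dd t .
\]
Since $[w]_{n+2,a}^2\sim\sum_{i+j\le n}[x^jD^iw]_{2,a}^2$, induction on $n$
bounds $w$. The equation then bounds $\partial_tw$.
\end{proof}

\subsection{Properties of the norms}
We begin with a form of Hardy's inequality.

\begin{lemma}\label{hardy}
Let $S$ be a polynomial of degree $d$ with simple real roots and $S(b)\ne0$. If
$S(D)u\in H^n_b$, then
\[
u=R+\sum_{S(\gamma)=0}u_\gamma x^\gamma\qquad\text{with}\qquad
|R|_{n+d,b}\sim|S(D)u|_{n,b}.
\]
If $u\in L^2_c$, only roots between $b$ and $c$ occur in the sum. If $u$ is
bounded, only roots between $b$ and $0$, with $0$ included, occur.
\end{lemma}

\begin{proof}
Since $|S(b+\mathrm i\xi)|\sim(1+|\xi|)^d$, the map
$S(D)\colon H^{n+d}_b\to H^n_b$ is an isomorphism. This defines $R$, and $u-R$
lies in the kernel of $S(D)$. If $u\in L^2_c$, then $u-R$ belongs to
$L^2_{\min\{b,c\}}$ near $0$ and to $L^2_{\max\{b,c\}}$ near $\infty$. This
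bounds the smallest exponent from below and the largest from above. A bounded
$u$ lies in $L^2_{-\epsilon}$ near $0$ and in $L^2_\epsilon$ near $\infty$ for
every $\epsilon>0$, so the same argument applies.
\end{proof}

In every row, the roots of $P$ are simple, are at least $-\frac12$, and avoid
$\pm\delta+\frac12\mathbb Z$. The roots in $(-\delta,a)$ are exactly the elements
of $\{0,1,1+\beta,2\}$ below $a$. By Assumptions~\ref{ass},
\begin{equation}\label{kappa}
\kappa\ge a+\delta+2 .
\end{equation}

Call $u$ \emph{admissible} if $u\in L^2_{-1-\delta}\cap L^2_{-\delta}$. If
$v\in X_\theta$, then $v_\eta$ is admissible for almost every $\eta$. Indeed,
rows 1 and 2 give $v_\eta\in L^2_{-1-\delta}$ and $Dv_\eta\in L^2_{-\delta}$, and
Lemma~\ref{hardy} applies with $S(\zeta)=\zeta$.

\begin{lemma}\label{split}
Fix a row and $\theta\in\{0,\frac12,1\}$, and let
$(n,b):=(\kappa-2+4\theta,\,a-1+\theta)$. If $u$ is admissible and $Pu\in K^n_b$,
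then
\begin{equation}\label{splitting}
u=\chi\sum_\gamma u_\gamma x^\gamma+R,\qquad
\sum_\gamma|u_\gamma|+\sum_{j\le n,\ i+j\le n+m}|x^jD^iR|_b\sim[Pu]_{n,b},
\end{equation}
where $\gamma$ runs over the elements of $\{0,1,1+\beta,2\}$ below $b$. In
particular,
\begin{equation}\label{low}
|u|_c\lesssim[Pu]_{n,b}\qquad\text{for}\quad b-n\le c\le\min\{b,-\delta\}.
\end{equation}
If $\theta\le\frac12$, then $Pu$ lies in the closure of $P\,\Cc([0,\infty))$ in
$K^n_b$.
\end{lemma}

\begin{proof}
By \eqref{kappa} we have $b-n\le-1-\delta\le b$. Apply Lemma~\ref{hardy} at the
weight $b-n$ with $c=-1-\delta$, and at the weight $b$ with
$c=\min\{b,-\delta\}$. This gives
\[
|u|_{b-n}+\Big|u-\sum_\gamma u_\gamma x^\gamma\Big|_b\lesssim[Pu]_{n,b}.
\]
Restricting both norms to $1<x<2$, where the powers $x^\gamma$ are linearly
independent, bounds the $u_\gamma$. The function $R$ lies in
$L^2_b\cap L^2_{b-n}$, hence in $L^2_{b-j}$ for $0\le j\le n$. So
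$|R|_{n-j+m,b-j}\sim|PR|_{n-j,b-j}$ by Lemma~\ref{hardy}. Each $P(\chi x^\gamma)$
is smooth and supported in $[1,2]$, and \eqref{splitting} follows.

If $\theta\le\frac12$, then $b<1+\beta$, so only the smooth powers $1$ and $x$
occur. It remains to truncate and mollify $R$ in $\ln x$.
\end{proof}

The next two facts are routine. Their proofs are in Appendix~\ref{app:B}.

\begin{lemma}\label{mixed}
For $n\ge1$ and $b\in\R$ we have
$\|w\|_{n,b}^2\lesssim\int_\R|w|_{n,b}^2\dd y+\|D_y^nw\|_{0,b}^2$.
\end{lemma}

\begin{lemma}\label{trace}
If $\sol v<\infty$, then $v\in C([0,\infty);X_{1/2})$,
$\sup_t\init{v(t)}\lesssim\sol v$, and $\init{v(t)}\to0$ as $t\to\infty$.
\end{lemma}

\subsection{Treatment of the linear equation}\label{sec:lin}
We first solve
\begin{equation}\label{lin1}
x\partial_tu+Lu=xg\quad\text{for }t,x>0,\qquad u(0)=u^{(0)} .
\end{equation}
A \emph{weak solution} is a distributional solution in
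$L^2(K^2_{-\delta})\cap C([0,\infty);L^2_{-1/2-\delta})$.

\begin{lemma}\label{weak}
Let $s\ge0$. If the right-hand side below is finite, then \eqref{lin1} has a weak
solution, unique on every interval $(0,\tau)$, and
\[
\int_0^\infty[(1+x)^su]_{2,-\delta}^2\dd t\lesssim
|(1+x)^su^{(0)}|_{-\frac12-\delta}^2+\int_0^\infty|(1+x)^{s-2}g|_{-1-\delta}^2\dd t .
\]
\end{lemma}

\begin{proof}
For $s=0$ this is Lions' theorem with $V=K^2_{-\delta}$ and
$H=L^2_{-1/2-\delta}$, by Lemma~\ref{coer}.

For $s>0$ put $\omega:=(1+\epsilon x)^s$. Then $\omega D\omega^{-1}=D-\psi$ with
$\psi=s\epsilon x/(1+\epsilon x)$, and $|D^i\psi|\lesssim\min\{1,\epsilon x\}$
uniformly in $\epsilon$. Hence $\omega L\omega^{-1}-L$ is a sum of terms $cD^i$
with $i\le3$ and $cx^2D^i$ with $i\le1$, where $|c|+|Dc|\lesssim\epsilon x$.
After one integration by parts in $cD^3$, its bilinear form on $V$ is seen to
have norm $O(\epsilon)$. So the form of $\omega L\omega^{-1}$ is coercive for
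small $\epsilon$. Lions' theorem gives a solution $w$ of the conjugated problem
with data $\omega u^{(0)}$ and $\omega g$. By uniqueness, $w/\omega=u$.
\end{proof}

\begin{lemma}\label{smooth}
If $u^{(0)}\in\Cc([0,\infty))$ and $g\in\Cc((0,\infty)\times[0,\infty))$, then
the weak solution satisfies $u\in\Sc_{-\delta}$, and $Pu\in\Sc_a$ for every row.
\end{lemma}

\begin{proof}
Since $q(0)=0$, the operator $x^{-1}L$ maps $\Cc([0,\infty))$ into itself. Let
$u'$ be the weak solution with data $-x^{-1}Lu^{(0)}$ and $\partial_tg$. Then
$u^{(0)}+\int_0^tu'$ solves \eqref{lin1}, so $u'=\partial_tu$. By induction and
Lemma~\ref{weak}, $\partial_t^lu\in L^2(H^2_{-\delta-j})$ for all $j,l$. Now write
the equation as
\begin{equation}\label{boot}
q(D)u=x(g-\partial_tu)+x^2r(D)u-x^4u .
\end{equation}
If all $\partial_t^lu$ lie in all $L^2(H^i_{-\delta-j})$, then \eqref{boot} and
Lemma~\ref{hardy} give the same with $i+2$ in place of $i$. Hence
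$u\in\Sc_{-\delta}$.

The polynomial $q_0$ has no root in $[-\delta,1+\delta]$. For $b$ in this
interval, Lemma~\ref{hardy} therefore shows that $w\in\Sc_{-\delta}$ and
$q_0(D)w\in\Sc_b$ imply $w\in\Sc_b$. The right-hand side of \eqref{boot} lies in
$\Sc_{1-\delta}$, so $Du\in\Sc_{1-\delta}$. Applying $D-1$ to \eqref{boot} gives
\[
(D-1)q(D)u=xD(g-\partial_tu)+x^2(D+1)r(D)u-x^4(D+3)u\in\Sc_{2-\delta},
\]
so $(D-1)Du\in\Sc_{1+\delta}$. Applying $D-2$ now gives
\[
(D-2)(D-1)q(D)u=x(D-1)D(g-\partial_tu)+x^2(D+1)r(D)Du-x^4(D+2)(D+3)u
\in\Sc_{2+\delta}.
\]
This covers all rows.
\end{proof}

\begin{lemma}\label{mr1}
Fix a row. Suppose that $u^{(0)}$ and almost all $g(t)$ are admissible, and that
\[
\mathcal D:=[Pu^{(0)}]_{\kappa,a-\frac12}^2
+\int_0^\infty[Pg]_{\kappa-2,a-1}^2\dd t<\infty .
\]
Then \eqref{lin1} has a weak solution, and
$\int_0^\infty\big([Pu]_{\kappa+2,a}^2+[\partial_tPu]_{\kappa-2,a-1}^2\big)\dd t
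\lesssim\mathcal D$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{weak} with $s:=\kappa-a-\delta\ge2$, and bound the data by
\eqref{low}. We obtain a weak solution with
\begin{equation}\label{base}
\int_0^\infty\big(|u|_{1,-\delta}^2+|u|_{a-\kappa-2}^2\big)\dd t\lesssim\mathcal D .
\end{equation}
By Lemma~\ref{split}, the data can be approximated in the norm $\mathcal D^{1/2}$
by data as in Lemma~\ref{smooth}. By \eqref{base}, the solutions converge in
$L^2(L^2_{-\delta})$. It is therefore enough to treat such data, for which all
norms below are finite.

Apply $P(D-1)$ to \eqref{lin1}. By \eqref{intertwine}, the function $w:=Pu$
solves
\[
x\partial_tw+L_Pw=xPg+x^2S_1(D)u+x^4S_2(D)u,
\]
where
\[
S_1(\zeta):=P(\zeta+1)r(\zeta)-2(\zeta-a+1)^2P(\zeta),\qquad
S_2(\zeta):=P(\zeta)-P(\zeta+3).
\]
The leading terms cancel, so $\deg S_1\le m+1$ and $\deg S_2\le m-1$. Hence
$[x^2S_1(D)u+x^4S_2(D)u]_{\kappa-2,a}$ is bounded by finitely many terms
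$|S(D)u|_{a-j}$ with $2\le j\le\kappa+2$ and $\deg S\le m+\kappa+1-j$. We claim
that for every $\epsilon>0$ each of them satisfies
\begin{equation}\label{absorb}
|S(D)u|_{a-j}\le\epsilon[w]_{\kappa+2,a}
+C_\epsilon\big(|u|_{1,-\delta}+|u|_{a-\kappa-2}\big).
\end{equation}
Then Lemma~\ref{energy}, absorption, and \eqref{base} finish the proof.

On the line $\operatorname{Re}\zeta=a-j$ we have
$|S(\zeta)|\le\epsilon|\zeta^{\kappa+2-j}P(\zeta)|+C_\epsilon$, by comparison of
degrees. If $a-j\le-\delta$, then $|u|_{a-j}\le|u|_{-\delta}+|u|_{a-\kappa-2}$,
and the Mellin transform gives \eqref{absorb}.

The only other case is row 5 with $j=2$, where $a-j=\delta$. Here $S$ is a
multiple of $S_1$, and $S_1(0)=0$ because $P(0)=P(1)=0$. The same argument,
applied to $Du\in L^2_\delta$, gives
$|S(D)u|_\delta\le\epsilon[w]_{\kappa+2,a}+C_\epsilon|Du|_\delta$. Finally,
$|Du|_\delta\le\epsilon'|Du|_{1-\delta}+C_{\epsilon'}|Du|_{-\delta}$ for every
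$\epsilon'>0$, and $|Du|_{1-\delta}\lesssim|w|_{1-\delta}\lesssim[w]_{\kappa+2,a}$
by Lemma~\ref{hardy} for the polynomial $P(\zeta)/\zeta$.
\end{proof}

\begin{proposition}[Maximal regularity]\label{mr}
For $v^{(0)}\in X_{1/2}$ and $g\in L^2(X_0)$, the problem $\partial_tv+Av=g$,
$v(0)=v^{(0)}$, has a solution with
\[
\sol v\lesssim\init{v^{(0)}}+\|g\|_{L^2(X_0)} .
\]
If $\sol v<\infty$, $v(0)=0$, and $\partial_tv+Av=0$ for $t<\tau$, then $v=0$ for
$t<\tau$.
\end{proposition}

\begin{proof}
The problem says that, for almost every $\eta$, the function
$u(t):=v_\eta(t/|\eta|)$ solves \eqref{lin1} with data $v^{(0)}_\eta$ and
$|\eta|^{-1}g_\eta(t/|\eta|)$. Uniqueness thus follows from Lemma~\ref{weak}.

For existence, define $v_\eta$ by this relation. It is measurable in $\eta$,
because the solution operator of Lemma~\ref{weak} is bounded and does not depend
on $\eta$. The data are admissible, so Lemma~\ref{mr1} gives, for each row,
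\[
\int_0^\infty\big(|\eta|\,[Pv_\eta]_{\kappa+2,a}^2
+|\eta|^{-1}[\partial_tPv_\eta]_{\kappa-2,a-1}^2\big)\dd t
\lesssim[Pv^{(0)}_\eta]_{\kappa,a-\frac12}^2
+|\eta|^{-1}\int_0^\infty[Pg_\eta]_{\kappa-2,a-1}^2\dd t .
\]
Multiply by $|\eta|^{2a+2\nu-1}$, integrate in $\eta$, and use \eqref{planch}.
For real data, $v$ is real by uniqueness.
\end{proof}

\section{Nonlinear theory}

\subsection{The structure of the nonlinearity}\label{sec:struct}
Let $W(v)$ be the vector with components
\[
W_{ij}:=x^{-1}D_y^jD_x^iv,\qquad1\le i+j\le4 .
\]
In particular, $W_{10}=v_x$ and $W_{01}=v_y$. We need only the following two
properties of $N$.

\begin{lemma}\label{structure}
\emph{(i)} We have $N(v)=\Phi(W(v))$, where $\Phi$ is a polynomial in $W$ and
$(1+W_{10})^{-1}$ with $\Phi(0)=0$ and $\Phi'(0)=0$.

\emph{(ii)} If $\bar v=c_0y+c_1x+c_2x^{1+\beta}$ with constants $c_0,c_2\in\R$
and $c_1>-1$, then $N(\bar v)=\mathrm{const}+O(x^{2\beta})$ as $x\searrow0$.
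\end{lemma}

\begin{proof}
(i) At most three operators $D_x,D_y$ fall on $F$ or $G$ in \eqref{PQ}. They turn
$v_x$ and $v_y$ into linear combinations of the $W_{ij}$. This gives the form of
$\Phi$. It vanishes to second order because $\frac38+Av$ is the linearization of
$F^{-1}\mathcal P\mathcal Q$ at $v=0$ (cf.\ Appendix~\ref{app:A}).

(ii) Since $q(0)=q(1+\beta)=0$, the function $A\bar v=q(1)c_1$ is constant. The
functions $F$ and $G=c_0F$ do not depend on $y$, so
\[
F^{-1}\mathcal P\mathcal Q
=-(1+c_0^2)^2\,(D_x+\tfrac32)F(D_x-\tfrac12)F(D_x+\tfrac12)F .
\]
For small $x$, $F=F_0(1+cx^\beta+\ldots)$ is a convergent power series in
$x^\beta$, and
\[
F(D_x-\tfrac12)F(D_x+\tfrac12)F
=F_0^3\Big(-\tfrac14+c\big((\beta+1)(\beta-\tfrac12)-\tfrac14\big)x^\beta+\ldots\Big).
\]
The coefficient of $x^\beta$ vanishes by \eqref{beta}.
\end{proof}

\subsection{Nonlinear estimates}\label{sec:non}
Let $\E$ be the Banach space with norm
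\[
\|v\|_\E:=\|v\|_{L^2(X_1)}+\|v\|_{L^\infty(X_{1/2})} .
\]
By Lemma~\ref{trace}, $\|v\|_\E\lesssim\sol v$.

\begin{proposition}\label{nonlin}
If $\|v\|_\E$ and $\|\tilde v\|_\E$ are sufficiently small, then
\[
\|N(v)-N(\tilde v)\|_{L^2(X_0)}\lesssim
\big(\|v\|_\E+\|\tilde v\|_\E\big)\|v-\tilde v\|_\E .
\]
\end{proposition}

For each row we put, throughout this subsection,
\[
n:=\kappa-2,\qquad b:=a-1,\qquad\Gamma:=\{0,\beta,1\}\cap(-\infty,b),\qquad
\sn w:=|P(D+1)w|_{n,b}.
\]
The shift by $1$ accounts for the factor $x^{-1}$ in $W$. Note that $n\ge2$,
$b\ne0$, and $b\le1+\delta<2\beta$. The roots of $P(\zeta+1)$ between $0$ and
$b$, with $0$ included, are the elements of $\Gamma$. By Lemma~\ref{hardy}, every
bounded $w=w(x)$ with $\sn w<\infty$ has the form
\begin{equation}\label{expand}
w=\sum_{\gamma\in\Gamma}w_\gamma x^\gamma+R,\qquad|R|_{n+m,b}\sim\sn w .
\end{equation}

\begin{lemma}\label{tame}
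For each row and bounded $f,g$ on $(0,\infty)$ with $\sn f,\sn g<\infty$,
\[
\sn{fg}\lesssim\|f\|_{L^\infty}\sn g+\sn f\|g\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
We may assume $\|f\|_{L^\infty}=\|g\|_{L^\infty}=1$. The dilation
$x\mapsto\lambda x$ preserves these norms and multiplies $\sn\cdot$ by
$\lambda^b$. As $b\ne0$, it suffices to prove that $\sn{fg}\lesssim1$ whenever
$\sn f+\sn g\le1$.

Restricting \eqref{expand} to $1<x<2$ gives $|f_\gamma|\lesssim1$. Thus
$f=\chi\sum_\Gamma f_\gamma x^\gamma+R_f$ with
$|R_f|_{n+m,b}+\|R_f\|_{L^\infty}\lesssim1$, and likewise for $g$. Multiply out.
Summing \eqref{moser} over unit intervals in $\ln x$ gives
$|R_fR_g|_{n+m,b}\lesssim1$. Multiplication by $\chi x^\gamma$ is bounded on
$H^{n+m}_b$, which handles the mixed terms. Finally,
$\sn{\chi^2x^{\gamma+\gamma'}}<\infty$ for $\gamma,\gamma'\in\Gamma$, since either
$\gamma+\gamma'\in\Gamma$ or $\gamma+\gamma'\ge2\beta>b$.
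\end{proof}

Let $\B$ be the Banach space of functions $w=w(t,x,y)$ with finite norm
\begin{equation}\label{Bnorm}
\begin{aligned}
\|w\|_\B:={}&\sum_{l\le7}\|D_x^lw\|_{L^\infty}
+\|\partial_yw\|_{L^\infty_tL^2_yL^\infty_x}\\
&+\sum_{\text{rows}}\Big(\big\|\sn{\partial_y^\nu w}\big\|_{L^2_{t,y}}
+\sum_{l\le m}\big\|\,|D_y^n\partial_y^\nu D_x^lw|_b\big\|_{L^2_{t,y}}\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{algebra}
We have $\|fg\|_\B\lesssim\|f\|_\B\|g\|_\B$.
\end{lemma}

\begin{proof}
For the first line of \eqref{Bnorm}, use the product rule. For the last term, use
the product rule in $x$ and then \eqref{moser} in $y$ at fixed $(t,x)$, recalling
that $m\le7$. For $\sn{fg}$ in rows 1--5, use Lemma~\ref{tame} at fixed $(t,y)$.

In row 6, $\partial_y(fg)=f_yg+fg_y$, and Lemma~\ref{tame} gives
\[
\|\sn{f_yg}\|_{L^2_{t,y}}\lesssim
\|f_y\|_{L^\infty_tL^2_yL^\infty_x}\|\sn g\|_{L^2_tL^\infty_y}
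+\|\sn{f_y}\|_{L^2_{t,y}}\|g\|_{L^\infty}.
\]
Here $\sup_y\sn g^2\le\int_\R(\sn g^2+\sn{g_y}^2)\dd y$. Since
$\breve k\le\check k$, the seminorm $\sn g$ of row 6 is bounded by that of row 4.
The term $fg_y$ is symmetric.
\end{proof}

\begin{lemma}\label{into}
We have $\|W_{ij}\|_\B\lesssim\|v\|_\E$. If $j\ge1$ and $(i,j)\ne(0,1)$, then
also $|W_{ij}|_{1,1-\delta}\in L^2_{t,y}$.
\end{lemma}

\begin{proof}
Let $w:=W_{ij}$. Up to a factor of modulus one, $w_\eta=|\eta|\phi$ with
$\phi:=x^{j-1}D^iv_\eta$. Split $v_\eta$ as in \eqref{splitting}. The term
$\chi x^\gamma$ contributes to $\phi$ a function with bounded support that equals
$\gamma^ix^{\gamma+j-1}$ on $(0,1)$. As $i+j\ge1$, this vanishes unless
\begin{equation}\label{exponent}
\gamma+j-1\in\N_0\cup(\beta+\N_0).
\end{equation}

\step{Step 1: The second line of \eqref{Bnorm}}
Lemma~\ref{split} with $\theta=1$ gives, for each row,
\[
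\sn\phi+\sum_{l\le m}|x^nD^l\phi|_b\lesssim[Pv_\eta]_{\kappa+2,a}.
\]
For the contribution of $R$, this holds because $n+i+j\le\kappa+2$. For the
powers, it holds because each exponent in \eqref{exponent} lies in $\Gamma$ or
exceeds $b$, and because $n>b$. Square, multiply by $|\eta|^{2a+2\nu}$, and
integrate in $\eta$ and $t$.

If $j\ge1$ and $(i,j)\ne(0,1)$, only exponents $\gamma+j-1\ge1$ occur. Row 4 then
also gives $|\phi|_{1,1-\delta}\lesssim[Pv_\eta]_{\check k+2,2-\delta}$, which
proves the second assertion.

\step{Step 2: The first line of \eqref{Bnorm}}
Fix $t$, and use Lemma~\ref{split} with $\theta=\frac12$ in rows 4--6. Put
$c:=a-\frac32=\frac12\pm\delta$. Only $\gamma\in\{0,1\}$ occur, and their
contributions to $\phi$ lie in $\Cc([0,\infty))$. Since $m\ge5$, we obtain for
any $(i,j)\ne(0,0)$
\begin{subequations}
\begin{align}
|D\phi|_c&\lesssim[Pv_\eta]_{\kappa,c+1}
&&\text{if }j\le\kappa,\quad i+j\le\kappa+4,\label{sup1}\\
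|\phi|_{1,c-1}&\lesssim[Pv_\eta]_{\kappa,c+1}
&&\text{if }j\le\kappa-1,\quad i+j\le\kappa+3.\label{sup2}
\end{align}
\end{subequations}
Moreover, integrating $Df$ from a point of $(1,2)$ shows that
\begin{equation}\label{sup}
\sup_x|f|\lesssim|f|_{1,c_-}+|Df|_{c_+}\qquad\text{whenever }c_-<0<c_+ .
\end{equation}

Let $l\le7$. Since $\check k\ge8$, we may use \eqref{sup1} and \eqref{sup2} in
rows 4 and 5 with $i$ increased by up to $l$. With \eqref{sup}, this gives
$\sup_x|D^l\phi|\lesssim[Pv_\eta]_{\check k,3/2\pm\delta}$. Use row 4 for
$|\eta|\le1$ and row 5 for $|\eta|\ge1$. Fourier inversion and the
Cauchy--Schwarz inequality yield
\[
\sup_{x,y}|D_x^lw|\le\int_\R|\eta|\sup_x|D^l\phi|\dd\eta
\lesssim\Big(\int_0^1\eta^{2\delta-1}\dd\eta
+\int_1^\infty\eta^{-2\delta-1}\dd\eta\Big)^{\frac12}\init v .
\]
Finally, \eqref{sup} and \eqref{planch} give
\[
\int_\R\sup_x|\partial_yw|^2\dd y\lesssim
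\int_\R\Big(|\eta|^{3+2\delta}|\phi|_{1,\delta-\frac12}^2
+|\eta|^{5-2\delta}|D\phi|_{\frac12-\delta}^2\Big)\dd\eta\lesssim\init v^2,
\]
by \eqref{sup2} in row 5 and \eqref{sup1} in row 6.
\end{proof}

\begin{lemma}\label{outof}
Let $w\in\B$. Suppose that $w=\mathrm{const}+o(x^\beta)$ as $x\searrow0$ for
almost every $(t,y)$, with a constant depending on $(t,y)$. Then
$\|w\|_{L^2(X_0)}\lesssim\|w\|_\B$.
\end{lemma}

\begin{proof}
Fix a row and use \eqref{expand} at fixed $(t,y)$. If $\beta\in\Gamma$, then
$R=O(x^b)=o(x^\beta)$, so the hypothesis forces $w_\beta=0$. The other elements
of $\Gamma$ are roots of $P$. Hence
\[
P(D_x)w=P(D_x)R=M\,P(D_x+1)w,
\]
where $M$ is the Mellin multiplier $P(\zeta)/P(\zeta+1)$ on
$\operatorname{Re}\zeta=b$. It is bounded on $H^n_b$ and commutes with
$\partial_y$. So $|\partial_y^\nu P(D_x)w|_{n,b}\lesssim\sn{\partial_y^\nu w}$.
The last term of \eqref{Bnorm} controls $D_y^n\partial_y^\nu P(D_x)w$. Now apply
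Lemma~\ref{mixed}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonlin}]
By Lemma~\ref{structure}(i), $\Phi$ is given near $0$ by an absolutely convergent
power series without constant and linear terms. By Lemmata~\ref{algebra} and
\ref{into}, the series $\Phi(W(v))$ converges in $\B$ for small $\|v\|_\E$, and
\[
\|N(v)-N(\tilde v)\|_\B\lesssim\big(\|v\|_\E+\|\tilde v\|_\E\big)\|v-\tilde v\|_\E .
\]
It remains to verify the hypothesis of Lemma~\ref{outof} for $N(v)$.

For almost every $(t,y)$, we have the following as $x\searrow0$. By
Lemma~\ref{into}, $W_{ij}=O(x^{1-\delta})$ if $j\ge1$ and $(i,j)\ne(0,1)$. Since
$D_xW_{01}=W_{11}$, it follows that $W_{01}=c_0+O(x^{1-\delta})$. By
\eqref{expand} in row 4,
\[
v_x=c_1+(1+\beta)c_2x^\beta+R,\qquad D_x^lR=O(x^{1-\delta})\quad\text{for }l\le3,
\]
where $|c_1|\le\|v_x\|_{L^\infty}<1$. Also, $W_{i0}=(D_x+1)^{i-1}v_x$. Altogether,
$W(v)=W(\bar v)+O(x^{1-\delta})$ with $\bar v$ as in Lemma~\ref{structure}(ii).
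As $\Phi$ is locally Lipschitz on $\{W_{10}>-1\}$,
\[
N(v)=N(\bar v)+O(x^{1-\delta})=\mathrm{const}+O(x^{1-\delta}).
\]
Since $1-\delta>\beta$, the proof is complete.
\end{proof}

\subsection{Existence, uniqueness, and stability}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal T(v^{(0)},g)$ be the solution given by Proposition~\ref{mr}. By
Lemma~\ref{trace}, there is $C_1$ such that
\begin{equation}\label{Tbound}
\|\mathcal T(v^{(0)},g)\|_\E+\sol{\mathcal T(v^{(0)},g)}
\le C_1\big(\init{v^{(0)}}+\|g\|_{L^2(X_0)}\big).
\end{equation}
Let $C_2$ be the constant of Proposition~\ref{nonlin}, and put
$\varrho:=2C_1\init{v^{(0)}}$. Choose $\varepsilon$ so small that
$4C_1C_2\varrho\le1$ and that Proposition~\ref{nonlin} applies in the ball of
radius $\varrho+\varepsilon$ in $\E$.

\step{Existence, a-priori estimate, and stability}
Since $N(0)=0$, the map $v\mapsto\mathcal T(v^{(0)},N(v))$ sends the closed ball
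of radius $\varrho$ in $\E$ into itself, and its Lipschitz constant there is at
most $\frac12$. Its fixed point $v$ solves \eqref{cauchy}. By \eqref{Tbound},
$\sol v\le\varrho$. By Lemma~\ref{trace}, $\init{v(t)}\to0$.

\step{Uniqueness}
Let $\tilde v$ be any solution with $\sol{\tilde v}<\infty$. Suppose that
$t^*:=\sup\{t\ge0: v=\tilde v\text{ on }[0,t]\}$ is finite, and let
$I:=(t^*,t^*+\tau)$. Both solutions are continuous in $X_{1/2}$. So as
$\tau\searrow0$, both $\|\mathbf 1_Iv\|_\E$ and $\|\mathbf 1_I\tilde v\|_\E$ tend
to $\init{v(t^*)}\le\varrho$. For small $\tau$, Proposition~\ref{nonlin} therefore
applies to
\[
g:=N(\mathbf 1_Iv)-N(\mathbf 1_I\tilde v)=\mathbf 1_I\big(N(v)-N(\tilde v)\big).
\]
By the uniqueness part of Proposition~\ref{mr}, $v-\tilde v=\mathcal T(0,g)$ for
$t<t^*+\tau$. Hence, for small $\tau$,
\[
\|\mathbf 1_I(v-\tilde v)\|_\E\le C_1\|g\|_{L^2(X_0)}
\le\tfrac34\|\mathbf 1_I(v-\tilde v)\|_\E .
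\]
Thus $v=\tilde v$ on $I$, which contradicts the definition of $t^*$.
\end{proof}

\appendix

\section{The coordinate transformation and the linearization}\label{app:A}
Under \eqref{mises}, the gradient $\nabla$ becomes
$(\partial_y-G\partial_x,F\partial_x)$. As operators,
$\nabla x^\gamma=x^{\gamma-1}\nabla_\gamma$ with
$\nabla_\gamma:=\big(D_y-G(D_x+\gamma),\,F(D_x+\gamma)\big)$. Therefore
\[
\partial_th=-\tfrac32x^{\frac12}F\,(v_t-\tfrac38),\qquad
\Delta h=-\tfrac32x^{-\frac12}\mathcal Q,\qquad
\nabla\cdot(h^2\nabla\Delta h)
=-\tfrac32x^{\frac12}\,\nabla_{3/2}\cdot\nabla_{-1/2}\,\mathcal Q .
\]
This gives the transformed equation with $\mu=0$.

For either value of $\mu$, and up to terms at least quadratic in $W(v)$,
\[
\mathcal Q=-\tfrac12+x^{-1}(D_x^2+D_y^2)v,\qquad
F^{-1}\mathcal P(-\tfrac12)=\tfrac38-\tfrac14x^{-1}\big(D_y^2+(D_x+\tfrac12)D_x\big)v .
\]
At $v=0$ we have
$\mathcal Px^{-1}=x^{-1}\big(D_y^2+(D_x+\frac12)(D_x-\frac32)\big)$. So the linear
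part of $xF^{-1}\mathcal P\mathcal Q$ is
\[
\big(D_y^2+(D_x+\tfrac12)(D_x-\tfrac32)\big)(D_x^2+D_y^2)
-\tfrac14\big(D_y^2+(D_x+\tfrac12)D_x\big)=q(D_x)+D_y^2r(D_x)+D_y^4,
\]
where we used $D_xD_y^2=D_y^2(D_x+2)$.

\section{Proofs of two auxiliary results}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{mixed}]
By \eqref{planch}, it suffices to show that
$[u]_{n,b}\lesssim|u|_{n,b}+|x^nu|_b$. On the interval $\lambda<x<2\lambda$, with
Sobolev norms taken in the variable $\ln x$, interpolation gives
\[
\lambda^j\|u\|_{H^{n-j}}\lesssim\|u\|_{H^n}^{1-j/n}
\big(\lambda^n\|u\|_{L^2}\big)^{j/n}\le\|u\|_{H^n}+\lambda^n\|u\|_{L^2}.
\]
Square, multiply by $\lambda^{-2b}$, and sum over $\lambda\in2^{\mathbb Z}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trace}]
Fix a row, and let $w\in\Cc([0,\infty)\times(0,\infty)\times\R)$. Differentiate
$\|w\|_{\kappa,a-1/2}^2$ in time, and move up to two derivatives from
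$\partial_tw$ to $w$. This gives
\[
\sup_t\|w\|_{\kappa,a-\frac12}^2\lesssim
\int_0^\infty\big(\|\partial_tw\|_{\kappa-2,a-1}^2+\|w\|_{\kappa+2,a}^2\big)\dd t .
\]
Such $w$ are dense among all functions for which the right-hand side is finite.
Indeed, first truncate in $\ln x$. The norms then become ordinary Sobolev norms,
and we can truncate in $t$ and $y$, shift in $t$, and mollify. Hence
$\partial_y^\nu P(D_x)v$ is a limit in $\|\cdot\|_{\kappa,a-1/2}$, uniformly in
$t$, of continuous functions of $t$ with compact support. All three assertions
follow.
\end{proof}

\end{document}
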